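\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=25mm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem*{propA}{Proposition A}
\theoremstyle{definition}
\newtheorem{rem}[theorem]{Remark}

\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\diag}{diag}
\newcommand{\Om}{\Omega}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cA}{\mathcal{A}}

\title[Isoperimetric inequality for $a$-harmonic functions]{A short proof of the isoperimetric inequality for $a$-harmonic functions on surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Adamowicz and Veronelli on the logarithmic and power convexity of the length of the level curves of $a$-harmonic functions on non-positively curved annuli. The absence of critical points, the inequality and its equality case all follow by testing one identity, the Gauss structure equation for the field $\nabla u/|\nabla u|$. Second derivatives of $u$ are used only where $\nabla u\neq0$. The proof needs no boundary regularity and only one of the three original conditions on $a$.
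\end{abstract}

\maketitle

\section{Introduction}

The purpose of this note is to simplify the proof of the main theorem of Adamowicz and Veronelli \cite[Theorem 1.1]{AV}. That theorem concerns the length of the level curves of the solution of a quasilinear equation on a ring, with constant boundary data. In the plane such results are due to Longinetti \cite{Lo}, Laurence \cite{La} and Alessandrini \cite{Al}. Harmonic functions on surfaces were treated in \cite{AV0}.

Let us describe the setting. Let $a\in C^1(0,\infty)$ be a positive function such that
\begin{equation}\tag{A}\label{A}
0<\alpha\le 1+\frac{sa'(s)}{a(s)}\le\beta\qquad\text{for all }s>0.
\end{equation}
The model is the $p$-Laplacian, with $a(s)=s^{p-2}$ and $\alpha=\beta=p-1$. Let $(M^2,g)$ be a smooth surface with Gauss curvature $K$. By an \emph{annulus} we mean a domain $\Om\Subset M^2$, homeomorphic to $\R^2\setminus\{0\}$, whose boundary has two components $\Gamma_1,\Gamma_2$. For $t_1<t_2$ we consider a solution $u\in C(\overline\Om)$ of
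\begin{equation}\tag{DP}\label{DP}
\begin{cases}
\dv\big(a(|\nabla u|)\nabla u\big)=0\quad\text{in }\Om,\\
u|_{\Gamma_1}=t_1,\quad u|_{\Gamma_2}=t_2,
\end{cases}
\end{equation}
and we set $L(t)=\cH^1(\{u=t\})$.

Solutions are weak solutions in the usual sense, that is, with $a(|\nabla u|)|\nabla u|^2\in L^1_{loc}(\Om)$. This is also implicit in \cite{AV}, where $u$ is identified with the unique $C^{1,\gamma}_{loc}$ solution. (Without an energy condition there is no regularity theory, even for the planar $p$-Laplacian \cite{CT}.)

We call $u$ \emph{flat radial} if $\Om$ is isometric to $(I\times\mathbb S^1,\ dr^2+\rho(r)^2d\vartheta^2)$, with $\rho$ a positive affine function on an interval $I$, and $u$ depends only on $r$. In particular $K\equiv0$. If $\rho'\neq0$, then $(\rho/|\rho'|,\rho'\vartheta)$ are local polar coordinates. Thus $\Om$ is locally isometric to a circular annulus in the plane, and the level curves are locally concentric circles. If $\rho'=0$, then $\Om$ is a flat cylinder.

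\begin{theorem}[Isoperimetric inequality]\label{main}
Let $\Om$ be an annulus with $K|_\Om\le0$, let $a$ satisfy \eqref{A} and let $u$ solve \eqref{DP}. Then $L\in C^2(t_1,t_2)$, and for all $t\in(t_1,t_2)$
\begin{align}
(\ln L)''(t)&\ge0\qquad\text{if }\beta=1,\label{log}\\
\Big(\frac1mL^m\Big)''(t)&\ge0\qquad\text{if }\beta\ne1\text{ and }m=\frac{\beta-1}{\beta}.\label{pow}
\end{align}
Equality holds on all of $(t_1,t_2)$ if and only if $K\equiv0$ and $u$ is $(\beta+1)$-harmonic and flat radial.
\end{theorem}

In \cite{AV} it is assumed in addition that $\partial\Om$ is $C^{1,\alpha}$, that $sa(s)\to0$ as $s\to0$, and that $\ln a$ is bounded above or below on $(0,1]$. The second assumption follows from \eqref{A}, and we do not need the other two.

\begin{rem}
Our equality statement differs from the wording in \cite{AV} in two respects, and both changes are necessary. First, radial symmetry has to be part of the condition. The planar harmonic function $\ln|z/(1+z)|$, with $t_1<t_2<0$, has $L(t)=\pi/\sinh|t|$, so that $(\ln L)''>0$. Second, the cylinder has to be allowed. There $u=r$ solves \eqref{DP} and $L$ is constant, while the level curves are geodesics.
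\end{rem}

{\bf Section 2} contains the basic identity and the proof of the theorem. For $C^3$ solutions, the identity is equivalent to \cite[Lemma 2.1]{AV}, and the formulas for $L'$ and $L''$ are those of \cite{Al,AV}. We derive them in weak form from the structure equation, without the Bochner and Kato formulas. The equality case is read off from the same identity.

{\bf Section 3} shows that $u$ has no critical points, and this is where most of the saving lies. In \cite{AV} this step takes a regularization of the operator, a Cordes-type $W^{2,2}$ estimate across the critical set, a conjugate equation, a complex elliptic system for the gradient, the Bers--Nirenberg representation and unique continuation. The index argument for the $p$-Laplacian rests on a representation of the same kind; see \cite{AS} and, recently, \cite[Section 3]{CKM}. We replace all of this by two test functions, and never need to know that critical points are isolated. On the other hand we use $K\le0$, and we do not recover the local results of \cite{AV}, which hold for any curvature.

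The first test function is the classical one from Moser's logarithmic estimate for supersolutions. The second is a weak form of the count of critical points by their index, for which see \cite{AM}. Its closest antecedent known to us is due to Cecchini and Magnanini \cite[Section 2]{CM}. For another class of planar equations, they exclude an \emph{isolated} critical point by turning the vanishing of its index into the vanishing of the integral of a function of one sign.

{\bf Appendix A} is needed only if $a'$ is not locally H\"older continuous, and only to show that $L''$ exists at every point rather than as a distribution. This issue is not discussed in \cite{AV}, where $u$ is taken to be smooth away from its critical points.

\section{Isoperimetric inequality}

From now on the hypotheses of Theorem \ref{main} are in force. Integrals over open sets are taken with respect to area, and integrals over curves with respect to length.

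We use the standard interior gradient regularity theorem \cite[Theorem 1.7]{Li}. Suppose that $a$ satisfies \eqref{A}, that $\cA(x,0)=0$, that $D_\xi\cA(x,\xi)$ is symmetric with eigenvalues comparable to $a(|\xi|)$, and that $|D_x\cA(x,\xi)|\le Ca(|\xi|)|\xi|$. Then bounded weak solutions of $\dv\cA(x,Du)=0$ have locally H\"older continuous gradients. In local isothermal coordinates, $g=\lambda^2|dx|^2$, our equation has $\cA(x,\xi)=a(|\xi|/\lambda(x))\xi$, and these conditions follow from \eqref{A}. So $u\in C^1(\Om)$, and
\[
Z=\{x\in\Om:\nabla u(x)=0\}
\]
is closed in $\Om$. Near a point of $\Om\setminus Z$ the equation is uniformly elliptic with $\cA\in C^1$, so difference quotients give $u\in W^{2,2}_{loc}(\Om\setminus Z)$.

Identify $\Om$ with $\R^2\setminus\{0\}$ by a diffeomorphism. Let $E$ be the radial vector field, normalized in the metric $g$, and let $J$ be the $g$-rotation by $\pi/2$. On $\Om\setminus Z$ we put
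\[
s=|\nabla u|,\qquad w=\ln s,\qquad \nu=\frac{\nabla u}{s},\qquad \tau=J\nu,\qquad b=1+\frac{sa'(s)}{a(s)}\in[\alpha,\beta].
\]
Subscripts $\nu,\tau$ denote directional derivatives. We also write $\nu=\cos\theta\,E+\sin\theta\,JE$. The angle $\theta$ is defined modulo $2\pi$, and its local branches are continuous and in $W^{1,2}_{loc}$. Hence $J\nabla\theta$ is a well defined, weakly divergence free field on $\Om\setminus Z$.

\begin{lem}\label{identity}
Let $Y=b\,w_\nu\,\nu+w_\tau\,\tau$. There is a smooth field $Y_0$ on $\Om$ with $\dv Y_0=K$ such that
\begin{equation}\label{frame}
Y=Y_0+J\nabla\theta\qquad\text{on }\Om\setminus Z.
\end{equation}
In particular, for every $\phi\in W^{1,2}$ with compact support in $\Om\setminus Z$,
\begin{equation}\label{weak}
\int\langle Y,\nabla\phi\rangle=-\int K\phi.
\end{equation}
\end{lem}

\begin{proof}
The connection forms $\omega_0=\langle\nabla E,JE\rangle$ and $\omega=\langle\nabla\nu,\tau\rangle$ satisfy $\omega=\omega_0+d\theta$. Put $Y_0=J\omega_0^\sharp$. The structure equation $d\omega_0=-K\,dA$ says that $\dv Y_0=K$. It remains to check that $J\omega^\sharp=\omega(\nu)\tau-\omega(\tau)\nu$ equals $Y$. The symmetry of the Hessian gives $\omega(\nu)=\nabla^2u(\nu,\tau)/s=w_\tau$. The equation $\dv(sa(s)\nu)=0$ gives
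\begin{equation}\label{curv}
\omega(\tau)=\dv\nu=-b\,w_\nu,
\end{equation}
as required.
\end{proof}

Using only this lemma, we show in Section 3 that $Z=\emptyset$, that $t_1<u<t_2$ in $\Om$, and that each level set is a single closed curve. It follows that $u\in C^2(\Om)$, by Schauder theory if $a'$ is locally H\"older continuous and by Appendix A in general. We use these facts in the rest of this section.

\begin{lem}\label{derivatives}
Let $q=-b\,w_\nu/s$. Then $L\in C^2(t_1,t_2)$ and
\[
L'(t)=\int_{\{u=t\}}q,\qquad L''(t)=\int_{\{u=t\}}\Big(\frac{q^2}{b}+\frac{w_\tau^2-K}{s^2}\Big).
\]
\end{lem}

\begin{proof}
Since $u:\Om\to(t_1,t_2)$ is a proper $C^2$ submersion, $L$ and both right-hand sides are continuous in $t$. So it suffices to prove the formulas in the sense of distributions. Let $\varphi\in C_c^\infty(t_1,t_2)$. The coarea formula and \eqref{curv} give
\[
-\int\varphi'L\,dt=-\int_\Om\langle\nabla(\varphi(u)),\nu\rangle=\int_\Om\varphi(u)\,q\,s.
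\]
By the coarea formula again, this is the first identity. Next, \eqref{weak} with $\phi=\varphi(u)/s$ gives
\[
-\int\varphi'L'\,dt=\int_\Om\varphi'(u)\,b\,w_\nu=\int_\Om\varphi(u)\,\frac{b\,w_\nu^2+w_\tau^2-K}{s},
\]
which is the second.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The left-hand sides of \eqref{log} and \eqref{pow} are equal to $L^{-1/\beta}$ times
\begin{equation}\label{deficit}
L''-\frac{(L')^2}{\beta L}=\int_{\{u=t\}}\left[\frac1\beta\Big(q-\frac{L'}{L}\Big)^2+\Big(\frac1b-\frac1\beta\Big)q^2+\frac{w_\tau^2}{s^2}+\frac{-K}{s^2}\right].
\end{equation}
All four terms are non-negative, which proves the inequalities.

Equality holds on $(t_1,t_2)$ exactly when the four terms vanish on $\Om$. By \eqref{curv} we have $\dv(s^\beta\nu)=s^\beta(\beta-b)w_\nu$. So the second term vanishes if and only if $u$ is $(\beta+1)$-harmonic. The other three vanish if and only if $K\equiv0$ and $q$ and $s$ are constant on each level curve. This is clearly the case if $u$ is flat radial.

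Conversely, suppose that $K\equiv0$, $q=q(u)$ and $s=s(u)$. The function $r=\int^u dt/s(t)$ has gradient $\nu$. Parametrize one level curve by $\vartheta\in\mathbb S^1$ with constant speed. The flow of $\nu$ then identifies $\Om$ with $I\times\mathbb S^1$, and $g=dr^2+\rho^2d\vartheta^2$ with $\partial_r\ln\rho=\dv\nu=qs$. Hence $\rho$, like $u$, depends only on $r$. Now $Y=-(\rho'/\rho)\nu$, and \eqref{weak} with $\phi=\varphi(r)$ reads $\int\rho'\varphi'\,dr=0$ for all $\varphi\in C_c^\infty(I)$. So $\rho$ is affine and $u$ is flat radial.
\end{proof}

\section{Critical points of $a$-harmonic functions}

By the definition of $Y$,
\begin{equation}\label{elliptic}
\langle Y,\nabla w\rangle\ge\min\{\alpha,1\}|\nabla w|^2,\qquad |Y|\le\max\{\beta,1\}|\nabla w|.
\end{equation}
Thus \eqref{weak} is a uniformly elliptic equation for $w$, however degenerate the equation for $u$ may be. We set $w=-\infty$ on $Z$, so that $w:\Om\to[-\infty,\infty)$ is continuous. Any truncation of $w$ from below is constant near $Z$, and therefore belongs to $W^{1,2}_{loc}(\Om)$.

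We also need the weak maximum principle: if $V\subset\Om$ is open, then $\min_{\partial V}u\le u\le\max_{\partial V}u$ in $V$. For the upper bound, test \eqref{DP} with $(u-c)_+\mathbf 1_V$, where $c>\max_{\partial V}u$. The lower bound is symmetric.

The first lemma takes the place of Sard's theorem, which fails for general $C^1$ functions.

\begin{lem}\label{sard}
We have $t_1<u<t_2$ in $\Om$, and almost every $t\in(t_1,t_2)$ is a regular value of $u$. For every regular value $t\in(t_1,t_2)$, the set $\{u=t\}$ is a single $C^1$ Jordan curve surrounding the origin.
\end{lem}

\begin{proof}
We first show that $\cH^1(Z)=0$. Let $D\Subset\Om$ be a smooth connected domain not contained in $Z$. Such domains exhaust $\Om$, because $u$ is not constant. Take $0\le\eta\in C_c^\infty(\Om)$ with $\eta=1$ on $D$, and a constant $c$ such that $z=c-w\ge1$ on the support of $\eta$. For $j\ge2$, formula \eqref{weak} with $\phi=\eta^2(1/z-1/j)_+$ gives
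\[
\int_{\{z<j\}}\eta^2\,\frac{\langle Y,\nabla w\rangle}{z^2}\le2\int_{\{z<j\}}\eta\,|\nabla\eta|\,\frac{|Y|}{z}+\int_\Om|K|\eta^2.
\]
By \eqref{elliptic} and Young's inequality, the functions $h_j=\ln\min\{z,j\}$ have gradients bounded in $L^2(D)$. They are also uniformly bounded on a small disc in $D\setminus Z$. By the Poincar\'e inequality, their monotone limit $h=\ln z$ lies in $W^{1,2}(D)$. The averages of a $W^{1,2}$ function of two variables over discs shrinking to $x$ have a finite limit for $\cH^1$-almost every $x$ \cite[Sections 4.7.2 and 4.8]{EG}. Since $h$ tends to $+\infty$ at every point of $Z\cap D$, we get $\cH^1(Z\cap D)=0$.

Locally Lipschitz functions therefore map $Z$ to null sets. Hence almost every value of $u$ is regular, and almost every small circle about a given point $x\in\Om$ misses $Z$. We have $t_1\le u\le t_2$ in $\Om$, and interior extrema are critical points. So $t_1<u<t_2$ on such a circle, and then also at $x$ by the weak maximum principle.

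Finally, a regular level set is a non-empty finite union of disjoint $C^1$ Jordan curves. A curve not surrounding the origin, or two curves surrounding it, would bound a region $V\Subset\Om$. Then $u\equiv t$ in $V$, which is impossible since $\nabla u\neq0$ on $\partial V$.
\end{proof}

\begin{lem}\label{nocrit}
The function $u$ has no critical points in $\Om$.
\end{lem}

\begin{proof}
By Lemma \ref{sard}, it suffices to show that $Z$ does not meet $U=\{t'<u<t''\}\Subset\Om$, where $t'<t''$ are regular values in $(t_1,t_2)$.

By Hopf's Umlaufsatz \cite{Ho}, the tangent of a regular $C^1$ Jordan curve, traversed counterclockwise, makes exactly one positive turn. Along each of the curves $\{u=t'\}$ and $\{u=t''\}$ the same is then true of the transversal field $\nu$. It is also true of $E$, because these curves surround the origin. Hence $\theta$ has a single-valued branch on an open neighbourhood $N\Subset\Om\setminus Z$ of the two curves.

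The set $U\setminus N$ is compact. Choose $\eta\in C_c^\infty(U)$ equal to $1$ near it, and choose $c<\inf_Nw$. Define
\[
\zeta=\min\{1,(c-w)_+\}\ \text{ in }U,\qquad \zeta=0\ \text{ in }\Om\setminus U.
\]
Then $\zeta\in W^{1,2}(\Om)$ is supported in $U\setminus N$ and equals $1$ near $Z\cap U$. So $\zeta-\eta$ has compact support in $\Om\setminus Z$, where $J\nabla\theta$ is divergence free. Moreover $\nabla\eta$ has compact support in $N$, where $\theta$ is single-valued. Therefore
\[
\int\langle J\nabla\theta,\nabla\zeta\rangle=\int\langle J\nabla\theta,\nabla\eta\rangle=\int_N\theta\,\dv(J\nabla\eta)=0.
\]
Almost everywhere, $\nabla\zeta$ is either $0$ or $-\nabla w$. Hence \eqref{elliptic} and \eqref{frame} give
\[
\min\{\alpha,1\}\int|\nabla\zeta|^2\le-\int\langle Y,\nabla\zeta\rangle=-\int\langle Y_0,\nabla\zeta\rangle=\int K\zeta\le0.
\]
Thus $\zeta\equiv0$, and so $Z\cap U=\emptyset$.
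\end{proof}

\section*{Appendix A}

When $a'$ is merely continuous, Schauder theory does not apply and we use the following substitute. The estimate in Step 2 follows the method of Morrey and Nirenberg for equations in two variables, cf.\ \cite[Chapter 12]{GT}, combined with Widman's hole filling.

\begin{propA}
If $a\in C^1(0,\infty)$ satisfies \eqref{A}, then $u\in C^2(\Om\setminus Z)$.
\end{propA}

\begin{proof}
It suffices to show that $w\in C^1$, since then $\theta\in C^1$ by \eqref{frame}. Near a point of $\Om\setminus Z$ the equation provides a stream function $v$ with $\nabla v=sa(s)\tau$. In the $C^1$ chart $(x,y)=(u,v)$ we have $\nu=s\,\partial_x$ and $\tau=sa(s)\,\partial_y$. On a small coordinate square $S$, \eqref{weak} becomes the Euclidean equation
\begin{equation}\label{flat}
\dv(A(w)Dw)=f,\qquad A=\diag\Big(\frac{b}{a(s)},\,a(s)\Big),\qquad f=\frac{K}{s^2a(s)}\in C(\overline S).
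\end{equation}
The matrix $A$ is a continuous function of $w$ alone. We modify it outside the range of $w|_{\overline S}$ so that it is constant near $\pm\infty$ and uniformly elliptic.

\emph{Step 1: approximation.} Take smooth diagonal $A_j\to A$ and smooth $f_j\to f$, uniformly. Schauder's fixed point theorem gives solutions $w_j\in w+W_0^{1,2}(S)$ of $\dv(A_j(w_j)Dw_j)=f_j$. They are bounded in $W^{1,2}(S)$, and smooth in $S$ by the De Giorgi--Nash and Schauder theorems. A subsequence converges, weakly and almost everywhere, to a solution $\tilde w\in w+W^{1,2}_0(S)$ of \eqref{flat}.

We claim that $\tilde w=w$. Write $A=\diag(P_1',P_2')$ and $p_i=P_i(w)-P_i(\tilde w)\in W_0^{1,2}(S)$. Let $\phi\in W^{1,2}_0(S)$ solve $-\phi_{yy}=p_1$ on each vertical segment, with zero end values. Testing the difference of the two equations with $\phi$ gives
\[
0=\int_S\big((p_1)_x\phi_x+(p_2)_y\phi_y\big)=\int_S\big(\phi_{xy}^2+p_1p_2\big).
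\]
Both $P_i$ are strictly increasing, so the claim follows.

\emph{Step 2: a uniform estimate.} We drop the index $j$; no constant below depends on it. Where $Dw\neq0$, write $Dw=\sigma e_1$ with $\sigma>0$, $e_1=(\cos\psi,\sin\psi)$ and $e_2=(-\sin\psi,\cos\psi)$. Let $\partial_i$ be the derivative along $e_i$, and put
\[
A_{ik}=\langle A(w)e_i,e_k\rangle,\qquad \ell=\sigma A_{11},\qquad X=\ell e_1.
\]
Set $X=0$ where $Dw=0$. Then $X$ is locally Lipschitz.

Since $\partial_2w=0$, no derivative of the function $A$ appears in
\[
\partial_2A_{11}=2A_{12}\,\partial_2\psi,\qquad \partial_2A_{12}=(A_{22}-A_{11})\,\partial_2\psi.
\]
The equations $\dv(\sigma e_2)=0$ and $\dv(\ell e_1+A_{12}\,\sigma e_2)=f$ therefore give
\[
\partial_2\ell=\sigma(A_{11}\,\partial_1\psi+2A_{12}\,\partial_2\psi),\qquad \partial_1\ell=f-\sigma A_{22}\,\partial_2\psi.
\]
Consequently
\begin{align*}
|DX|^2&=|D\ell|^2+\ell^2|D\psi|^2\le C(\ell^2|D\psi|^2+f^2),\\
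-\det DX&=\ell(\partial_2\ell\,\partial_1\psi-\partial_1\ell\,\partial_2\psi)=\ell\sigma\langle A\,D\psi,D\psi\rangle-\ell f\,\partial_2\psi.
\end{align*}
By Young's inequality, $|DX|^2\le-C_1\det DX+C_2$. This also holds almost everywhere on $\{X=0\}$, where $DX=0$ almost everywhere.

Let $B_r\subset B_{2r}\Subset S$ be concentric discs. Multiply the last inequality by the square of a cut-off function for this pair, and integrate the Jacobian by parts. For every constant vector $X_0$ we get
\[
\mathcal E(r):=\int_{B_r}|DX|^2\le\frac{C}{r^2}\int_{B_{2r}\setminus B_r}|X-X_0|^2+Cr^2.
\]
Since $|X|\le C|Dw|$, the choice $X_0=0$ bounds $X$ in $W^{1,2}_{loc}(S)$. If $X_0$ is the mean of $X$ over $B_{2r}\setminus B_r$, the Poincar\'e inequality gives $\mathcal E(r)\le\frac{C}{C+1}\mathcal E(2r)+r^2$. By iteration, $\mathcal E(r)\le Cr^{2\gamma}$ locally uniformly, for some $\gamma>0$. Morrey's growth lemma \cite[Theorem 7.19]{GT} now bounds $X$ in $C^{0,\gamma}_{loc}(S)$.

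\emph{Step 3: conclusion.} By Step 2 the $Dw_j$ are locally uniformly bounded. Along a subsequence, both $w_j$ and $X_j$ therefore converge locally uniformly. So does
\[
Dw_j=\frac{|X_j|^2X_j}{\langle A_j(w_j)X_j,X_j\rangle},
\]
where the quotient is read as $0$ if $X_j=0$. The limit of $w_j$ is $w$ by Step 1, so $w\in C^1(S)$.
\end{proof}

\end{document}
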